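\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage,hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{question}{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\newcommand{\secref}[1]{Sec.~\ref{#1}}
\newcommand{\thmref}[1]{Thm.~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\title{A Sharp Threshold for Finding Hidden Cliques\\ in Almost Linear Time by Counting Subgraphs}
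\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the hidden clique problem, the input is a random graph on $n$ vertices in which a clique has been placed on $k=c\sqrt n$ random vertices. For every $c>0$ the clique can be found in polynomial time, and Dekel, Gurel-Gurevich and Peres asked how small $c$ can be if the time is $O(n^{2+\eps})$. The best known algorithms evaluate signed counts of small subgraphs. In this paper we answer the question for such algorithms, for all $0<\eps<\omega-2$, where $\omega$ is the exponent of matrix multiplication. We prove that for $c<1/\sqrt{2\e}$, every linear combination of signed counts of colored, rooted subgraphs with $O(\log n)$ edges that detects the clique requires arithmetic circuits of size $n^{\omega-o(1)}$. The structure of the circuit is unrestricted. Given the recent result that $\omega=9/4$, this is a superlinear lower bound that uses no hardness assumption. The constant and the exponent are both sharp: time $O(n^{2+\eps})$ suffices for $c>1/\sqrt{2\e}$, and we give an algorithm that runs in time $O(n^{\omega+\eps})$ for all $c\ge 0.291$.
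\end{abstract}

\section{Introduction}
The hidden clique problem of Jerrum \cite{Jerrum} and Ku\v{c}era \cite{Kucera} is the standard average case version of the maximum clique problem. In the model $G(n,\frac12,k)$, a set $K$ of $k$ vertices is drawn uniformly from $V=\{1,\dots,n\}$. All pairs inside $K$ are edges, and a fair coin decides each remaining pair. The goal is to find $K$. No polynomial time algorithm is known for $k=o(\sqrt n)$. For $k=c\sqrt n$, Alon, Krivelevich and Sudakov \cite{AKS} gave one for every $c>0$, but its exponent tends to infinity as $c$ tends to $0$.

The input has $\Theta(n^2)$ bits, so it is natural to ask what can be done in about that much time. Feige and Ron \cite{FR} gave a linear time algorithm for large $c$. Dekel, Gurel-Gurevich and Peres \cite{DGP} reached $c=1.261$ in linear time, and asked how the best constant attainable in time $O(n^{2+\eps})$ depends on $\eps<\frac12$. Deshpande and Montanari \cite{DM} handled every $c>1/\sqrt{\e}$ in time $O(n^2\log n)$, and suggested that this constant may be a fundamental limit. Kunisky and Mao \cite{KM} posed the problem of determining the best exponent as a function of $c$. By counting signed trees, they showed that for $c>(2^r\e)^{-1/2}$ it is at most the exponent of multiplying an $n\times n$ matrix by an $n\times n^{r/2}$ matrix. Shortly afterwards Uzna\'nski \cite{Uz} showed that for $r=1$ this exponent is $2$. Together, these two results give time $O(n^{2+\eps})$ for every $c>1/\sqrt{2\e}\approx0.429$.

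All of these results are upper bounds. In this paper we prove that the method of counting subgraphs stops exactly at $1/\sqrt{2\e}$, whichever subgraphs are counted and whichever circuit counts them. We first describe the method in general terms. Let $A$ be the symmetric matrix with $A_{ij}=1$ on edges, $A_{ij}=-1$ on non-edges, and $A_{ii}=0$. We also treat its off-diagonal entries as variables. For a polynomial $g$ in these variables, $\|g\|^2$ is the mean of $g^2$ in the random graph $G(n,\frac12)$, which has no hidden clique.

A \emph{counting statistic} $f$ consists of a partition of $V$ into \emph{classes} $V_1,\dots,V_m$, an integer $0\le r\le m$, and a nonzero real multilinear polynomial $f_\h$ for every \emph{seed} $\h=(h_1,\dots,h_r)\in V_1\times\dots\times V_r$. The one requirement is that relabeling the vertices by a permutation $\pi$ that preserves every class turns $f_\h$ into $f_{\pi(\h)}$. For $m=1$ and $r=0$ these are the linear combinations of signed subgraph counts. The classes allow sample splitting, subsampling and color coding. The seeds allow us to guess clique vertices, or to compute a score for each vertex of a class.

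The \emph{cost} of $f$ is the least number of gates in an arithmetic circuit that computes all the formal polynomials $f_\h$, each at its own output gate. The gates add or multiply two arguments, and all real constants are available. The circuit need not be symmetric, monotone or multilinear. The \emph{signal} of $f$ is
\[
\sig(f,K)=\max_{\h}\frac{\big|\E[f_\h\mid K]\big|}{\|f_\h\|}~.
\]
It measures how far the clique moves the best output, in units of the noise. Let $\omega$ denote the exponent of matrix multiplication in characteristic zero.

\begin{theorem}\label{lower}
For every $0<c<1/\sqrt{2\e}$ there is a constant $M=M(c)$ with the following property. Fix $0<\gamma\le\frac1{10}$ and $B>0$. Let $f$ be a counting statistic with at most $n^{\gamma/2}$ classes, degree at most $B\log n$, and cost at most $n^{(1-3\gamma)\omega}$. Then in $G(n,\frac12,c\sqrt n)$ we have $\sig(f,K)\le M$ with probability $1-o(1)$.
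\end{theorem}

The usual criterion for a polynomial to detect the clique is \emph{strong separation}: its standard deviations in the two models are negligible compared with the difference of its two means. By Chebyshev's inequality, the signal of such a polynomial, centered under $G(n,\frac12)$, tends to infinity in probability. Hence for $c<1/\sqrt{2\e}$, strong separation by a counting statistic with $n^{o(1)}$ classes and logarithmic degree costs $n^{\omega-o(1)}$. According to recent preprints of OpenAI \cite{OAupper,OAlower}, $\omega=9/4$. Our proofs do not use this value. It is needed only to conclude that the bound is superlinear in the size of the input.

The next theorem shows that neither the constant nor the exponent can be improved.

\begin{theorem}\label{upper}
Let $\eps>0$, and suppose that either
\begin{enumerate}[(a)]
\item $c>1/\sqrt{2\e}$ and $\tau=2$, or
\item $c\ge0.291$ and $\tau=\omega$.
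\end{enumerate}
Then for every $M$ there is a counting statistic with $O(1)$ classes, degree $O(1)$ and cost $O(n^{\tau+\eps})$, whose signal in $G(n,\frac12,c\sqrt n)$ is at least $M$ with probability $1-o(1)$. Moreover, an algorithm based on such a statistic runs in time $O(n^{\tau+\eps})$ and finds $K$ with probability at least $1-\e^{-n^{\eps_0}}$, for some $\eps_0>0$ and all large $n$.
\end{theorem}

Thus for counting statistics the optimal exponent is at most $2$ above $1/\sqrt{2\e}$, and is exactly $\omega$ throughout the interval $0.291\le c<1/\sqrt{2\e}$. As explained above, the running time in (a) follows from \cite{KM,Uz}. We include this case to show that it is attained within our class. In (b), the best previous constant was $1/\sqrt{4\e}\approx0.303$ \cite{KM}.

In \secref{refinements} we prove two more lower bounds. Without seeds, and with only large classes, the threshold is the constant $1/\sqrt\e$ of \cite{DM}, even for polynomially large degree. For statistics of bounded degree on classes of linear size, multilinearity can be dropped. All our lower bounds concern polynomials with some symmetry, and not arbitrary algorithms.

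\subsection{Related Work}
Lower bounds for the hidden clique problem are known for the Metropolis process \cite{Jerrum}, statistical queries \cite{FGRVX}, sum-of-squares relaxations \cite{BHKKMP} and low-degree polynomials \cite{Hopkins}. They do not locate a critical value of $c$. Degree alone cannot do so, since for every $c>0$ there are polynomials of bounded degree with arbitrarily large signal. The constant $1/\sqrt\e$ is known to be sharp for local algorithms on locally tree-like background graphs \cite{DM}, and for low-degree estimation of a planted subgraph whose excess density tends to zero \cite{SW}. Mardia, Verchand and Wein \cite{MVW} study sublinear time by restricting the entries that a low-degree polynomial may read. Such a restriction says nothing beyond time $n^2$.

Our lower bound uses the principle of Curticapean, Dell and Marx \cite{CDM}, that a linear combination of homomorphism counts is as hard as its hardest term. See \cite{DPS} for a version for arithmetic circuits. The usual proof interpolates over all the terms. At logarithmic degree this can lose a polynomial factor or more, so we extract a matrix product from a single substitution. The count of folded trees in \secref{nonmult} is of the kind used in \cite{MW,JP} to relate message passing to trees.

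Our algorithm uses the guessing of clique vertices from \cite{AKS}, color coding \cite{AYZ}, and repeated filtering of fresh vertices in the manner of \cite{DGP}. Treating all the guesses in one matrix product is due to \cite{KM}. That paper also counts graphs with cycles by fast matrix multiplication, in a separate algorithm without guesses. The gain in (b) comes from doing both at once.

\section{Proof of \thmref{lower}}\label{lowerproof}
We begin with some notation, and with the two bases in which we expand a statistic.

\begin{notation}
Logarithms are base $2$, $n$ is sufficiently large, and we ignore the rounding of $k=c\sqrt n$. The integer $D\ge4$ is an upper bound on the degree of $f$. Until \secref{signal} we assume only that $D\le n^{\gamma/4}$.
\end{notation}

\begin{definition}
A class $V_a$ is \emph{small} if $|V_a|<n^{1/2-\gamma}$, \emph{large} if $|V_a|\ge n^{1-\gamma}$, and \emph{medium} otherwise. Fix $0<\delta\le1$ and $x$, depending only on $c$, with $(1+\delta)^2c^2<x<\frac1{2\e}$. Define
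\[
\kappa_a=(1+\delta)|V_a|\tfrac kn+n^{1/10}~.
\]
\end{definition}

For a large class $\kappa_a^2/|V_a|=(1+o(1))(1+\delta)^2c^2|V_a|/n$, and for a medium class $\kappa_a^2/|V_a|=O(n^{-\gamma})$. Therefore
\begin{equation}\label{weights}
\sum_{V_a\text{ large}}\frac{\kappa_a^2}{|V_a|}\le x~,\qquad \sum_{V_a\text{ medium}}\frac{\kappa_a^2}{|V_a|}\le n^{-\gamma/3}~.
\end{equation}

\begin{lemma}\label{reduce}
It is enough to bound the signal when no class is small, $r\le4$, and $|K\cap V_a|\le\kappa_a$ for all $a$. (The classes then need not cover $V$.)
\end{lemma}
\begin{proof}
The bounds on $|K\cap V_a|$ hold with probability $1-o(1)$ by \thmref{chernoff}. The probability that $K$ meets a small class is $O(n^{-\gamma/2})$, so assume that it does not. Set to zero every variable that touches a small class. By multilinearity this keeps $\E[f_\h\mid K]$ and does not increase $\|f_\h\|$. If the result is zero then so is the signal. Otherwise, by symmetry the result does not depend on the coordinates of $\h$ in small classes, and we drop these coordinates and classes. There are now at least $n^{(1/2-\gamma)r}$ outputs. Since $\omega<2.4$, the bound on the cost gives $r\le4$.
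\end{proof}

\begin{definition}
A \emph{pattern} $P$ is a loopless multigraph with at most $D$ edges, whose vertices are colored by the classes. It has distinguished \emph{roots} $\rho_1,\dots,\rho_r$ of colors $1,\dots,r$, and only roots may be isolated. Isomorphisms preserve colors and roots, and sums over patterns are over isomorphism classes. Define
\[
\hom_P(\h)=\sum_\phi\prod_{uv\in E(P)}A_{\phi(u)\phi(v)}~,
\]
where $\phi$ ranges over the maps that send each vertex into its class and each $\rho_i$ to $h_i$. Define $\inj_P(\h)$ by restricting the sum to injective maps.
\end{definition}

A pattern has at most $2D+4$ vertices. By the symmetry of $f$, we can write
\begin{equation}\label{injexp}
f_\h=\sum_Pb_P\inj_P(\h)~,
\end{equation}
and by multilinearity only simple patterns occur. For a color preserving permutation $\pi$ of $V(P)$, let $P/\pi$ be obtained by merging each cycle of $\pi$ into one vertex, keeping all edges. The determinant of the $0/1$ matrix $\big([\phi(u)=\phi(v)]\big)_{u,v}$ is $1$ if $\phi$ is injective, and $0$ otherwise. Expanding it gives $\inj_P=\sum_\pi\sgn(\pi)\hom_{P/\pi}$, where quotients with a loop contribute zero. Hence
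\begin{equation}\label{homexp}
f_\h=\sum_Qa_Q\hom_Q(\h)~,\qquad a_Q=\sum_P\ \sum_{\pi:\,P/\pi\cong Q}\sgn(\pi)\,b_P~.
\end{equation}

\begin{definition}\label{hard}
The roots of a pattern and its vertices of medium color are \emph{hubs}. The other vertices form the \emph{bulk}. A pattern is \emph{hard} if it contains two cycles, possibly equal, such that
\begin{enumerate}[(i)]
\item they share three consecutive edges, all of whose endpoints are in the bulk, and
\item each of them contains at most one hub, and no hub lies on both.
\end{enumerate}
Otherwise it is \emph{easy}.
\end{definition}

\begin{remark}\label{easy}
Ignore multiplicities. A pattern with a cycle in its bulk is hard. If the bulk is a forest, say that one of its edges \emph{splits} a hub if the hub has neighbors on both sides of the edge, within the tree containing it. Then the pattern is hard exactly when there are two hubs, and three edges on a common path in the bulk, such that each of these edges splits both hubs. Indeed, each hub then closes a cycle that contains the whole stretch between the outer two edges. The converse is immediate.
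\end{remark}

The proof has three steps. First we show that $a_Q=0$ for every hard pattern, since otherwise the circuit multiplies large matrices. This does not imply that $b_Q=0$, but we show next that the hard terms in \eqref{injexp} are dominated by the easy ones. Last, we show that the easy patterns are too few to carry a large signal.

\subsection{Extracting a matrix product from a hard pattern}
The \emph{rank} of a trilinear form in variables $X,Y,Z$ is the least number of products $\ell_1(X)\ell_2(Y)\ell_3(Z)$ of linear forms that sum to it. The rank of $\tr(XYZ)$ on real $d\times d$ matrices is at least $d^\omega$ \cite[Ch.~15]{BCS}. The next lemma is a standard argument going back to Strassen \cite{Strassen}.

\begin{lemma}\label{rank}
Consider a circuit with $S$ gates whose inputs are affine functions of three sets of variables $X,Y,Z$. For any sum of its gates, the part that is linear in each of $X,Y,Z$ has rank at most $6S$.
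\end{lemma}
\begin{proof}
Write $g_0,g_X,g_{XY},\dots$ for the part of $g$ that is linear in the indicated sets and constant in the others. For a gate $g=g'g''$,
\[
g_{XY}=g'_0g''_{XY}+g''_0g'_{XY}+g'_Xg''_Y+g''_Xg'_Y~.
\]
By induction, the $XY$ parts of all gates lie in the span of $2S$ fixed products of two linear forms. The same holds for $YZ$ and $XZ$. By a second induction, the $XYZ$ part of every gate is a sum of terms, each a bilinear part of some gate times a linear form in the third set. Collecting terms according to the $6S$ fixed products proves the lemma.
\end{proof}

\begin{lemma}\label{extract}
$a_Q=0$ for every hard pattern $Q$.
\end{lemma}
\begin{proof}
Suppose not. Among the hard patterns with $a_Q\ne0$ choose $Q$ with the most vertices. Let $C_1,C_2$ be its two cycles. Call the shared edges $e_1=u_1u_2$, $e_2=u_2u_3$, $e_3=u_3u_4$ \emph{special}, where $u_4=u_1$ if the cycles are triangles. Let $N=\lfloor n^{1/2-\gamma}/(2D+4)\rfloor$.

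Assign to each vertex $u$ of $Q$ a set $\Omega_u$ in its class. We identify $\Omega_u$ with the tuples that have one coordinate $i_l\in\{1,\dots,N\}$ for each $l\in\{1,2\}$ such that $u\in C_l$. Thus $|\Omega_u|$ is $1$, $N$ or $N^2$. The last case occurs only in the bulk, so the classes have room for these sets to be disjoint.

For a non-special edge $e=uv$, let $M_e$ be the $\Omega_u\times\Omega_v$ matrix whose $(i,j)$ entry is
\[
y_e\prod_{l:\,e\in C_l}[i_l=j_l]~,
\]
where the numbers $y_e$ will be chosen later. For the special edges, let $M_{e_1},M_{e_2},M_{e_3}$ be $UXU^T$, $UYU^T$, $UZU^T$. Here $X,Y,Z$ are square matrices of variables of side $(N-1)^2$, and $U=U_0\otimes U_0$, where the columns of $U_0$ are an orthonormal basis of the vectors in $\mathbb R^N$ with sum zero. Each special matrix has four coordinates, and its sum over any one of them is zero. Also $\tr(M_{e_1}M_{e_2}M_{e_3})=\tr(XYZ)$.

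Substitute for $A$ the symmetric matrix whose $\Omega_u\times\Omega_v$ block is the sum of the matrices $M_e$ of the edges between $u$ and $v$, and which is zero elsewhere. Let $F$ be the part of
\[
\sum_{\h\in\Omega_{\rho_1}\times\dots\times\Omega_{\rho_r}}f_\h
\]
that is linear in each of $X,Y,Z$. By \eqref{homexp}, $F$ is a sum over patterns $P$ and homomorphisms $\psi:P\to Q$, which map vertices to vertices and edges to edges, preserve colors and roots, and send exactly one edge to each special edge. The term of $\psi$ is $a_P$ times a sum over the coordinates of the vertices of $P$.

To evaluate this term, let $P_l$ consist of the vertices of $P$ that lie over $C_l$, and the edges that lie over non-special edges of $C_l$. Coordinate $l$ must be constant on each component of $P_l$, and is otherwise free. Consider the six ends of the three edges of $P$ over the special edges. They form three pairs: the two over $u_2$, the two over $u_3$, and the remaining two. Ends from different pairs are in different components of $P_l$. If an end is separated from its partner, summing over the coordinate of its component gives zero. Call $\psi$ \emph{closed} if this does not happen for either $l$. The term of a closed $\psi$ is
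\[
a_P\,N^{j(\psi)}\prod_{e}y_e^{|\psi^{-1}(e)|}\cdot\tr(XYZ)~,
\]
where $j(\psi)$ counts the components of $P_1$ and $P_2$ that contain none of the ends. So $F=\beta(y)\tr(XYZ)$ for a polynomial $\beta$.

Consider the coefficient of $\prod_ey_e$ in $\beta$. It comes from closed maps $\psi$ that are bijective on edges. For such a map, the two ends over $u_2$ are the same vertex, and so are the two over $u_3$. The remaining two are joined by a path in $P_l$. Its image is a walk from $u_4$ to $u_1$ with no repeated edge, inside the path $C_l\setminus\{e_1,e_2,e_3\}$, so it is that whole path. Thus both cycles lift to $P$. Since $\psi$ maps hubs to hubs, $P$ is hard. Also $\psi$ is onto the vertices of $Q$. If $a_P\neq0$, the choice of $Q$ forces $\psi$ to be an isomorphism. The identity is closed, so the coefficient is a positive multiple of $a_Q$.

We may therefore fix $y$ with $\beta(y)\ne0$. By \lemref{rank}, the cost of $f$ is at least $(N-1)^{2\omega}/6=\Omega(n^{(1-2.5\gamma)\omega})$, a contradiction.
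\end{proof}

\subsection{Discarding the hard patterns}
Let $w(P)$ be the product of $\kappa_a$ over the colors $a$ of the non-root vertices of $P$, with multiplicity. For a simple pattern, $\E[\inj_P(\h)\mid K]$ is the number of injective maps that send every edge inside $K$. This is at most $w(P)$, so
\begin{equation}\label{mean}
\big|\E[f_\h\mid K]\big|\le\sum_P|b_P|\,w(P)\qquad\text{for every seed }\h~.
\end{equation}

\begin{lemma}\label{discard}
$\sum_P|b_P|\,w(P)\le2\sum_{P\text{ easy}}|b_P|\,w(P)$.
\end{lemma}
\begin{proof}
For a hard pattern $Q$, \lemref{extract} and \eqref{homexp} give
\[
|b_Q|\le\sum_P\ \sum_{\pi\ne\mathrm{id}:\,P/\pi\cong Q}|b_P|~.
\]
Suppose that $P/\pi$ has $j$ fewer vertices than $P$. Every $\kappa_a$ is at least $n^{1/10}$, so $w(P/\pi)\le n^{-j/10}w(P)$. Such a $\pi$ is a product of $j$ transpositions, so there are at most $(2D+4)^{2j}$ choices for it. Hence
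\[
\sum_{Q\text{ hard}}|b_Q|\,w(Q)\le\sum_P|b_P|\,w(P)\sum_{j\ge1}\Big(\frac{(2D+4)^2}{n^{1/10}}\Big)^j\le\frac12\sum_P|b_P|\,w(P)~,
\]
where the last step uses $D\le n^{1/40}$.
\end{proof}

\subsection{Counting the easy patterns}
This is where the constant $2\e$ arises. The factor $\e$ is the growth rate of labeled trees. The factor $2$ is the choice, for each vertex, of whether to join it to one hub. Additional hubs do not increase the rate.

\begin{lemma}\label{count}
Let $F_j(v)$ be the number of easy simple graphs on $v$ labeled bulk vertices and $j$ labeled hubs, with isolated vertices allowed. For every $j\ge0$ and $0<x<\frac1{2\e}$,
\[
\Gamma_j(x):=\sum_{v\ge0}F_j(v)\frac{x^v}{v!}<\infty~.
\]
\end{lemma}
\begin{proof}
Let $t_v$ be the number of these graphs in which the bulk is a single tree and no two hubs are adjacent. By the exponential formula, $\Gamma_j(x)\le2^{\binom j2}\exp\big(\sum_vt_vx^v/v!\big)$. It is therefore enough to prove that $t_v/v!=O\big(v^j(2\e)^v\big)$.

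Hang the tree from one of its vertices, and mark that vertex. For every hub with a neighbor in the tree, mark the lowest common ancestor of its neighbors. Cut the edge above every marked vertex. This leaves at most $j+1$ \emph{pieces}, in each of which only the top is marked.

Let $u$ be at depth $3$ in a piece. We claim that at most one hub has a neighbor in the subtree of $u$ within the piece. Suppose that the hub $h$ has one. The vertex marked for $h$ is an ancestor of that neighbor, so it is the top of the piece or lies above it. Since it is the lowest common ancestor, all three edges between $u$ and the top of the piece split $h$. By Remark~\ref{easy}, this cannot hold for two hubs.

Let $T(z)=\sum_{v\ge1}v^{v-1}z^v/v!$ be the exponential generating function of rooted trees, so that $T(1/\e)=1$. Define
\[
G_3(z)=(j+1)T(2z)~,\qquad G_d(z)=2^jz\,\e^{G_{d+1}(z)}\quad\text{for }d=2,1,0~.
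\]
By the claim, $G_d$ bounds coefficient by coefficient the generating function of the possible subtrees at depth $d$ of a piece, together with their edges to the hubs. In particular $G_0$ bounds that of the pieces, and $G_0(\frac1{2\e})$ is finite. The tree is determined by its pieces and by the upper endpoints of at most $j$ cut edges. Hence
\[
\frac{t_v}{v!}\le v^j\,[z^v]\sum_{p=1}^{j+1}G_0(z)^p\le v^j(2\e)^v\sum_{p=1}^{j+1}G_0\big(\tfrac1{2\e}\big)^p~.\qedhere
\]
\end{proof}

\subsection{Bounding the signal}\label{signal}
Let $n(P)$ be the product of the class sizes of the non-root vertices of $P$. There are at least $n(P)/2$ injective maps in $\inj_P(\h)$, because $D^2=o(n^{1/2-\gamma})$. For simple $P$, every monomial of $\inj_P(\h)$ arises from exactly $\aut(P)$ maps, where $\aut(P)$ is the number of automorphisms. Different patterns have different monomials. Therefore $\|f_\h\|^2\ge\frac12\sum_Pb_P^2\aut(P)\,n(P)$, and by the Cauchy--Schwarz inequality
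\begin{equation}\label{cs}
\sum_{P\text{ easy}}|b_P|\,w(P)\le\sqrt{2\Sigma}\,\|f_\h\|~,\qquad\text{where}\quad\Sigma=\sum_{P\text{ easy, simple}}\frac{w(P)^2}{\aut(P)\,n(P)}~.
\end{equation}
Together with \eqref{mean} and \lemref{discard}, this gives $\sig(f,K)\le2\sqrt{2\Sigma}$.

Now take $D=\lfloor B\log n\rfloor$. Let $\Sigma_s$ be the contribution to $\Sigma$ of the patterns with $s$ non-root hubs. Such a pattern with $v$ bulk vertices has $v!\,s!/\aut(P)$ labelings. Summing over labeled graphs, and then over their colorings using \eqref{weights}, we get
\begin{equation}\label{fewhubs}
\Sigma_s\le n^{-\gamma s/3}\,\Gamma_{r+s}(x)~.
\end{equation}
For large $s$ we use a cruder count of the labeled graphs. The bulk is a forest, and the exponential generating function of forests at $x$ is at most $\e^{T(x)}\le\e$. At most $(s+4)(2D+4)\le3(s+4)D$ pairs of vertices touch a hub, and at most $D$ of them are edges. This leaves at most $(3\e(s+4))^D$ choices, so
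\[
\Sigma_s\le\e\,n^{-\gamma s/3+B\log(3\e(s+4))}\le n^{-\gamma s/4}
\]
for all $s$ larger than some $s_0=s_0(B,\gamma)$. For $1\le s\le s_0$ we have $\Sigma_s=o(1)$, by \eqref{fewhubs} and \lemref{count}. Thus $\Sigma\le\Gamma_r(x)+o(1)$, and \thmref{lower} holds with
\[
M=2\sqrt{2+2\max\nolimits_{r\le4}\Gamma_r(x)}~.
\]
\qed

\section{Proof of \thmref{upper}}\label{upperproof}
In case (a) let $r=1$ and $x_0=\frac1{2\e}$. In case (b) let $r=2$ and $x_0=0.0846$. In both cases $c^2>x_0$, and we fix $0<\alpha<\frac14$ with $(1-2\alpha)c^2>x_0$.

\begin{notation}
An event holds ``wvhp'' if it fails with probability at most $\e^{-n^{\eps_0}}$, for some constant $\eps_0>0$ and all large $n$.
\end{notation}

\begin{definition}
A \emph{cactus} is a connected graph with a distinguished \emph{top} vertex, whose blocks are edges and triangles, together with any set of edges from its vertices to $h_1,\dots,h_r$. We do not count $h_1,\dots,h_r$ among its vertices. Each vertex is the top of the subcactus that hangs from it. A cactus is \emph{passive} if it has no edges to the seed.

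In case (a) a cactus is \emph{admissible} if none of its blocks is a triangle. In case (b) it is admissible if in every triangular block, at least one of the two lower corners is the top of a passive subcactus. Let $R_t$ be the number of admissible cacti on $t$ labeled vertices.
\end{definition}

The point of the condition in (b) is that the passive corner of a triangle can be summed out once, for all seeds together.

\begin{lemma}\label{growth}
For every $x>x_0$, the sequence $R_tx^t/(t\cdot t!)$ is unbounded.
\end{lemma}
\begin{proof}
In case (a), $R_t=2^tt^{t-1}$ and we apply Stirling's formula. In case (b), it is enough to show that $R=\sum_tR_tx_0^t/t!$ is infinite. Suppose that it is finite, and let $y\le R$ be the same sum for passive cacti. Decomposing a cactus at its top gives
\[
y=x_0\,\e^{y+y^2/2}~,\qquad R=4x_0\,\e^{R+y^2/2+y(R-y)}=4y\,\e^{(1+y)(R-y)}~.
\]
Here $y$ is the least positive solution of the first equation, since it is the limit of the iteration started at $0$. The function $z\e^{-z-z^2/2}$ is increasing on $[0,0.1]$, is below $x_0$ at $0.0932$, and is above $x_0$ at $0.1$. So $0.0932<y<0.1$, and $u=y(1+y)$ lies in $(0.10188,0.11)$. On this interval $4u\e^{1-u}>1$. But with $Z=(1+y)R$ the second equation reads $4u\e^{-u}=Z\e^{-Z}$, which is at most $1/\e$. This is a contradiction.
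\end{proof}

We now choose the parameters. Let $\mu\ge\max\{16,M^2\}$ be a constant so large that
\begin{equation}\label{mu}
\beta_\ell:=\e^{-2^\ell\mu/8}\le\frac{\alpha^2c^2}{8^{\ell+2}\mu}\qquad\text{for all }\ell\ge0~.
\end{equation}
By \lemref{growth} there is $t\ge2$ with $R_t\big((1-2\alpha)c^2\big)^t/t!\ge20t\mu$. Let $q=t^2$, $\eta=\min\{\frac\eps4,\frac1{10}\}$ and $L=\lfloor\frac1{10}\log n\rfloor$. Fix disjoint sets of vertices $H_1,\dots,H_r$, $S_1,\dots,S_q$, $W_1,\dots,W_{L+1}$, of sizes
\[
|H_i|=\lceil n^{1/2+\eta}\rceil~,\qquad|S_a|=\nu:=\lfloor(1-2\alpha)n/q\rfloor~,\qquad|W_\ell|=\lfloor\alpha2^{-\ell}n\rfloor~.
\]
The vertices of $S_a$ have \emph{color} $a$. Let $\kappa=\nu k/n$ and $\theta=\binom qtR_t$. Since $\binom qt\ge q^t/(2\,t!)$,
\begin{equation}\label{snr}
\theta\kappa^{2t}/\nu^t\ge9t\mu~.
\end{equation}

The algorithm runs three phases for every seed $\h\in H_1\times\dots\times H_r$. A \emph{copy} is an admissible cactus on $t$ vertices of distinct colors. For a copy $T$, let $\chi_T$ be the product of the entries of $A$ over its edges, including the edges to the seed. The first phase computes the vector $u^{(0)}$, where $u^{(0)}_i$ is the sum of $\chi_T$ over the copies with top $i$.

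Let $\sigma_0=\theta\kappa^t/2$, and $\sigma_\ell=\alpha2^{-\ell-1}k$ for $\ell\ge1$. For $\ell=0,\dots,L$, the second phase computes
\[
U_{\ell+1}=\big\{v\in W_{\ell+1}:(Au^{(\ell)})_v\ge\sigma_\ell/2\big\}~,
\]
and lets $u^{(\ell+1)}$ be the indicator vector of this set. The third phase computes the set $K^*$ of vertices $v$ that are adjacent to all of $U_{L+1}\setminus\{v\}$. The algorithm returns the first $K^*$ that is a clique of size $k$.

\subsection{Proving the correctness of the algorithm}
By \thmref{chernoff}, wvhp each of the sets $H_i,S_a,W_\ell$ contains $1+o(1)$ times its expected number of clique vertices, uniformly over the sets. Condition on such a $K$, and fix a seed $\h$ inside $K$. There are $\theta\nu^t$ copies, and $(1+o(1))\theta\kappa^t$ of them lie inside $K$.

The polynomials $f_\h=\sum_iu_i^{(0)}$ form a counting statistic, whose classes are the $H_i$, the $S_a$ and the rest of $V$. Each monomial comes from at most $t$ copies, so $\|f_\h\|^2\le t\theta\nu^t$. By \eqref{snr} its signal is at least $\sqrt\mu\ge M$, as required. To prove that the algorithm finds $K$, we follow the two inequalities
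\begin{equation}\label{invariant}
\sum_{i\in K}u_i^{(\ell)}\ge\sigma_\ell~,\qquad\sum_{i\in V}\big(u_i^{(\ell)}\big)^2\le\frac{\sigma_\ell^2}{2^\ell\mu}~.
\end{equation}

\begin{lemma}\label{phase1}
Wvhp, \eqref{invariant} holds for $\ell=0$.
\end{lemma}
\begin{proof}
Call an edge \emph{free} if it is not inside $K$. The product $\chi_{T_1}\cdots\chi_{T_p}$ has mean $1$ if every free edge is used an even number of times, and mean $0$ otherwise. Call the tuple \emph{even} in the first case. In an even tuple, every vertex outside $K$ that appears does so in at least two copies. If the tuple has $a$ vertices outside $K$ and $b$ inside, then $2a+b\le pt$, and there are $O(n^{a+b/2})$ such tuples. Call an even tuple \emph{tight} if $2a+b=pt$. Then there are $O(n^{(pt-1)/2})$ even tuples that are not tight.

Suppose that two copies in a tight tuple share a vertex. This vertex is outside $K$ and is in no third copy. Its edges are free, so they are the same in both copies, and its neighbors are shared as well. By connectivity, the two copies have the same edges and all their vertices are outside $K$.

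The first sum in \eqref{invariant} has mean $(1+o(1))\theta\kappa^t=\Theta(n^{t/2})$. Its variance counts the even pairs that have a free edge and both tops in $K$. These are not tight, so the variance is $O(n^{t-1/2})$.

The second sum is the sum of $\chi_{T_1}\chi_{T_2}$ over pairs with a common top. An even pair of this kind with $T_1\ne T_2$ is not tight, so the mean is $(1+o(1))\theta\nu^t=\Theta(n^t)$. The covariance of two terms is zero unless $(T_1,T_2,T_3,T_4)$ is even and $T_1\ne T_2$. Such a tuple is not tight, so the variance is $O(n^{2t-1/2})$.

Both sums are polynomials of bounded degree in independent signs. By \thmref{hyper} with $s=n^{1/8}$, wvhp both are $1+o(1)$ times their means. The lemma now follows from \eqref{snr}.
\end{proof}

\begin{lemma}\label{phase2}
Wvhp, $U_{L+1}=K\cap W_{L+1}$.
\end{lemma}
\begin{proof}
Condition on the edges among the sets $H_i$, $S_a$ and $W_1,\dots,W_\ell$. They determine $u^{(\ell)}$, and we assume that it satisfies \eqref{invariant}. The variables $(Au^{(\ell)})_v$ for $v\in W_{\ell+1}$ are independent. Their means are $0$ outside $K$ and at least $\sigma_\ell$ inside $K$. By \thmref{hoeffding}, each falls on the wrong side of $\sigma_\ell/2$ with probability at most $\beta_\ell\le\frac14$.

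Let $\ell<L$. The set $W_{\ell+1}$ has $(2+o(1))\sigma_{\ell+1}=\Omega(n^{0.4})$ clique vertices, so wvhp at least $\sigma_{\ell+1}$ of them are in $U_{\ell+1}$. Also wvhp,
\[
|U_{\ell+1}|\le k+n^{0.6}+\beta_\ell n\le\frac{2\alpha^2c^2n}{8^{\ell+2}\mu}=\frac{\sigma_{\ell+1}^2}{2^{\ell+1}\mu}~,
\]
by \eqref{mu} and because $8^\ell\le n^{0.3}$. So \eqref{invariant} holds for $\ell+1$, with a failure bound that is uniform in $\ell$. By \lemref{phase1} and induction, wvhp it holds for $\ell=L$. Since $\beta_L=\e^{-\Omega(n^{0.1})}$, a union bound over $W_{L+1}$ completes the proof.
\end{proof}

\begin{lemma}
Wvhp, the algorithm returns $K$.
\end{lemma}
\begin{proof}
The set $K\cap W_{L+1}$ is determined by $K$ and has size $\Omega(n^{0.4})$. So wvhp no vertex outside $K$ is adjacent to all of it, and by \lemref{phase2} our seed gives $K^*=K$. It remains to rule out other cliques of size $k$. By \thmref{hoeffding} and union bounds, wvhp no vertex outside $K$ has $3k/4$ or more neighbors in $K$, and $V\setminus K$ contains no clique of size at least $k/4$. Then every clique of size $k$ has more than $3k/4$ vertices in $K$, and hence equals $K$.
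\end{proof}

\subsection{Bounding the running time}
For a nonempty set $I$ of at most $t$ colors, let $g_I(i)$ be the sum of $\chi_T$ over the admissible cacti with top $i$ that have exactly one vertex of each color in $I$, and no other vertices. Let $p_I(i)$ be the part of this sum that comes from passive cacti. Then $u^{(0)}=\sum_{|I|=t}g_I$. For $i\in S_a$ we have $p_{\{a\}}(i)=1$ and $g_{\{a\}}(i)=\prod_{j=1}^r(1+A_{h_ji})$.

If $i\in S_a$, $a\in I$ and $|I|>1$, we remove the branch at the top that contains the least color of $I\setminus\{a\}$. This gives
\[
g_I(i)=\sum_Jg_{I\setminus J}(i)\,\Big(Ag_J+\sum_{J=J'\sqcup J''}\Lambda_{J'}\big(g_{J''}-\tfrac12p_{J''}\big)\Big)_i~,
\]
where $J$ ranges over the subsets of $I\setminus\{a\}$ that contain that color. The inner sum is over ordered pairs of nonempty sets, and $\Lambda_{J'}$ is the entrywise product of $A$ and $A\diag(p_{J'})A$. This sum counts the branches that start with a triangle, and is omitted in case (a). The term $\frac12p_{J''}$ corrects the double counting of triangles with two passive lower corners. The vectors $p_I$ satisfy the same recursion with $p$ in place of $g$. All of these are identities of formal polynomials.

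The matrices $\Lambda_J$ are needed only in case (b). They do not depend on the seed, and take $O(n^{\omega+\eta})$ operations to compute. After that, the three phases and the final test consist of $O(\log n)$ steps. Each step multiplies a fixed $n\times n$ matrix by one vector for each seed, and does $O(n)$ further operations for each seed. We make these vectors the columns of one matrix, which has $O(n^{r/2+r\eta})$ columns.

In case (b), a step therefore takes $O(n^{\omega+3\eta})$ operations. In case (a) we use the theorem of Uzna\'nski \cite{Uz}: in characteristic zero, for every $\eta>0$, a matrix product with dimensions $n$, $n$ and $\lceil\sqrt n\rceil$ takes $O(n^{2+\eta})$ operations. (The exponent does not depend on the order of the dimensions \cite[Ch.~15]{BCS}.) So a step takes $O(n^{2+2\eta})$ operations. Both products can be computed by recursion on a fixed bilinear identity with rational coefficients, so all numbers have $O(\log n)$ bits. Hence the running time and the cost of $f$ are both $O(n^{\tau+\eps})$. This proves \thmref{upper}. \qed

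\section{Refinements}\label{refinements}

\subsection{Statistics without seeds}
The improvement from $1/\sqrt\e$ to $1/\sqrt{2\e}$ depends on treating a few vertices differently from the rest. If this is not allowed, the limit suggested in \cite{DM} holds, and the degree may be much larger.

\begin{theorem}
Let $c<1/\sqrt\e$ and $0<\gamma\le\frac1{10}$. Let $f$ be a counting statistic with $r=0$, all of whose classes have at least $n^{1-\gamma}$ vertices. If its degree is at most $n^{\gamma/4}$ and its cost is at most $n^{(1-3\gamma)\omega}$, then $\sig(f,K)\le2\sqrt{2\e}$ with probability $1-o(1)$.
\end{theorem}
\begin{proof}
Follow \secref{lowerproof} with $(1+\delta)^2c^2<x<1/\e$. The bound $\sig(f,K)\le2\sqrt{2\Sigma}$ did not use the upper bound on $x$. There are no hubs, so every easy simple pattern is a forest, and $\Sigma\le\e^{T(x)}\le\e$.
\end{proof}

The constant is sharp. For $c>1/\sqrt\e$, the construction of \secref{upperproof} with $r=0$ and no triangles has $R_t=t^{t-1}$, and gives arbitrarily large signal at cost $O(n^2)$.

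\subsection{Polynomials that are not multilinear}\label{nonmult}
Message passing with polynomial updates computes polynomials that are not multilinear. Such a polynomial may be cheaper than the multilinear one that agrees with it on $\pm1$ inputs. We show that at bounded degree this does not move the threshold.

\begin{theorem}
Fix $c<1/\sqrt{2\e}$, $0<\gamma\le\frac1{10}$, and integers $m,D$. Let $f$ be as in the definition of a counting statistic, except that the $f_\h$ are arbitrary polynomials of degree at most $D$ with $\|f_\h\|\neq0$. Suppose that $V_1,\dots,V_r$ have size at least $\sqrt n$, that $V_{r+1},\dots,V_m$ have size $\Omega(n)$, and that $f_\h$ involves no vertices of $V_1\cup\dots\cup V_r$ other than those of $\h$. If the cost of $f$ is at most $n^{(1-3\gamma)\omega}$, then $\sig(f,K)\le M(c)$ with probability $1-o(1)$.
\end{theorem}
\begin{proof}
As before, $r\le4$ and we may assume that $|K\cap V_a|\le\kappa_a$ for all $a$. The expansions \eqref{injexp} and \eqref{homexp} hold with multigraph patterns, whose only hubs are the roots. The proof of \lemref{extract} did not use multilinearity, so only easy patterns occur in \eqref{homexp}.

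From now on we fix $\h$ and view polynomials as functions on $\pm1$ inputs. An edge of odd multiplicity can be replaced by a single edge. An edge of even multiplicity gives the factor $1-[\phi(u)=\phi(v)]$, so it can be replaced by its deletion minus its contraction. The contraction occurs only within the bulk, and isolated bulk vertices give constant factors. These operations keep a pattern easy, by Remark~\ref{easy}. So $f_\h$ is in the span of the $\hom_Q$ with $Q$ easy and simple.

Such a $\hom_Q$ is the product of a monomial in the edges between roots and one factor for each tree of the bulk. Let $g_Q$ be obtained by subtracting from each tree factor its mean in $G(n,\frac12)$. Deleting trees keeps a pattern easy, so $f_\h$ is also in the span of the $g_Q$. The function $g_Q$ is the sum over those maps $\phi$ under which no tree, taken with its edges to the roots, covers every edge an even number of times.

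Group the maps by the quotient of $Q$ that they induce. Write $v(\cdot)$ for the number of bulk vertices. A loopless quotient contributes $O(n^z)\inj_J$, where $J$ keeps one copy of each edge of odd multiplicity, and $z$ bulk vertices become isolated and are deleted. We claim that
\[
v(J)+2z\le v(Q)~,\qquad\text{with equality only if $J$ is easy.}
\]
Consider a component of the bulk of the quotient. Suppose that it is the image of $p$ trees with $v$ vertices in all. Suppose also that it consists of $z'$ deleted vertices and $v'$ vertices of $J$, which form $p'$ components of the bulk of $J$. It has at least $v'-p'$ edges of odd multiplicity. Since it is connected, it has at least $p'+z'-1$ edges of even multiplicity. The multiplicities sum to $v-p$, so
\[
v'+2z'\le v-(p+p'-2)~.
\]
The centering excludes $p=1,\ p'=0$, so $p+p'\ge2$. Summing over the components gives the inequality.

If equality holds and $p'>0$, then $p=p'=1$, the component is a tree when multiplicities are ignored, and its edges in $J$ have multiplicity one. The two sides of such an edge are the images of the two sides of its preimage in $Q$. So three of these edges on a common path, each splitting the same two roots, have preimages with the same property. Since $Q$ is easy, Remark~\ref{easy} shows that $J$ is easy. This proves the claim.

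The functions $\iota_J=n^{-v(J)/2}\inj_J$ are orthogonal and have norm $\Theta(1)$. By the claim,
\[
n^{-v(Q)/2}g_Q=\iota_Q+\sum_{J\text{ easy},\ v(J)<v(Q)}O(1)\,\iota_J+\sum_{J\text{ hard}}O(n^{-1/2})\,\iota_J~.
\]
There are boundedly many patterns, and the coefficients on easy patterns form a triangular matrix with unit diagonal and bounded entries. Its inverse is bounded, so the coefficients of $f_\h$ with respect to the $n^{-v(Q)/2}g_Q$ are $O(\|f_\h\|)$. Hence its coefficient on each hard $\iota_J$ is $O(n^{-1/2}\|f_\h\|)$. Since $\E[\iota_J\mid K]=O(1)$, the hard patterns contribute $o(1)$ to the signal. By \eqref{cs} and \eqref{fewhubs}, the easy patterns contribute at most $\sqrt{2\Gamma_r(x)}$.
\end{proof}

\section{Discussion}
For counting statistics, the answer to the question of \cite{DGP} is a step function near $\eps=0$. The threshold is $1/\sqrt{2\e}$ for every $0<\eps<\omega-2$, and it is at most $0.291$ once $\eps>\omega-2$. We have not tried to optimize the second constant, and allowing more kinds of passive blocks should lower it slightly. Our lower bound cannot locate the next step, since it works by extracting one square matrix product and so never exceeds $n^\omega$. The question of Bandeira \cite[Open Problem 2.3]{Bandeira}, whether some $c<1/\sqrt\e$ is attainable in time $n^2\log^{O(1)}n$, also remains open.

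The main restriction in \thmref{lower} is the symmetry of the statistic. It is what gives us an exact matrix product in \lemref{extract}. The algorithm of \secref{upperproof} does not seem to need exact products, since a small relative error should change the signal only slightly. Removing the symmetry therefore appears to require a lower bound on the rank of every tensor that is close to matrix multiplication in Euclidean norm.

\begin{question}
Let $c<1/\sqrt{2\e}$. Does every polynomial of degree $O(\log n)$ that strongly separates $G(n,\frac12,c\sqrt n)$ from $G(n,\frac12)$, symmetric or not, require arithmetic circuits of size $n^{\omega-o(1)}$?
\end{question}

\appendix
\section{Concentration inequalities}
The first two results below are standard consequences of \cite{Hoeffding}, which also covers sampling without replacement. The third is \cite[Thm.~9.23]{OD}.

\begin{theorem}[Hoeffding]\label{hoeffding}
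Let $X$ be a sum of independent random variables, where the $i$'th takes values in an interval of length $d_i$. For $s>0$, each of $\pr(X-\E X\ge s)$ and $\pr(X-\E X\le-s)$ is at most $\exp\big(-2s^2/\sum_id_i^2\big)$.
\end{theorem}

\begin{theorem}[Chernoff]\label{chernoff}
Let $U\subseteq V$ be fixed, let $X=|K\cap U|$, and let $\lambda=|U|k/n$. For $0<\delta\le1$ and $s\ge0$,
\[
\pr\big(X\ge(1+\delta)\lambda+s\big)\le(1+\delta)^{-s}~,\qquad\pr\big(|X-\lambda|\ge\delta\lambda\big)\le2\e^{-\delta^2\lambda/3}~.
\]
\end{theorem}

\begin{theorem}[Hypercontractivity]\label{hyper}
Let $g$ be a polynomial of degree at most $d$ in independent uniform signs. For $s\ge(2\e)^{d/2}$,
\[
\pr\big(|g-\E g|>s\sqrt{\Var g}\big)\le\exp\big(-\tfrac d{2\e}s^{2/d}\big)~.
\]
\end{theorem}

\end{document}
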